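\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\U}{\mathrm{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

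\title{Overconvergence and classicality: curves in arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For proper systems of curves satisfying Kassaei's axioms we give a necessary and sufficient condition for classicality, with no restriction on the slope or the weight. An overconvergent eigensection of finite slope is classical if and only if it is bounded on two countable sets: one supersingular Hecke orbit, and the periodic ordinary points at which the eigenvalue equation determines its value. Below the critical slope both conditions are automatic, and one recovers Kassaei's theorem. On modular and Shimura curves it follows that a finite slope eigenform is classical exactly when its values at CM points are bounded.
\end{abstract}

\maketitle

\section{Introduction}

Coleman \cite{Co2} proved that an overconvergent $\U_p$-eigenform of weight $k$ and slope less than $k-1$ is classical. Kassaei \cite{Ka1} found a second proof, based on Buzzard's analytic continuation \cite{Bu}. He then showed in \cite[Theorem 4.9]{Ka2} that this proof applies to any system of curves satisfying a short list of geometric axioms, and in particular to Shimura curves. Criteria of the same shape are now known in higher dimension; see \cite{BPS}, \cite{TX}, and the higher Coleman theory of Boxer and Pilloni \cite{BP1,BP2}, which places the obstruction to classicality in a local cohomology group and bounds the slopes of that group.

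These criteria are sufficient conditions, and they stop at a critical slope. Classical forms do not stop there. Ordinary forms of weight one have critical slope. On a Shimura curve over a totally real field $F$, at a prime with $F_\cP\neq\QQ_p$, the non-ordinary stabilization of an ordinary form lies strictly above the critical slope. In this range the known results use more structure. They involve the operator $\theta^{k-1}$ and companion forms \cite{Co2,BT,Di}, or they deduce the classicality of a system of Hecke eigenvalues from the de Rham property of its Galois representation \cite{Pa,QS,Ji}. None of this structure is provided by Kassaei's axioms.

In this paper we show that the axioms alone, for proper curves, yield a criterion which is necessary and sufficient in every slope. Let $h_c$ be the critical slope; it is at least the bound of \cite{Ka2}, and equals $k-1$ on modular curves. An eigensection $f$ of finite slope $h$ continues to the complement of an affinoid $\cZ$ in the ordinary locus. This affinoid carries a lift of Frobenius, and the eigenvalue equation assigns a value to $f$ at each of its periodic points, apart from some resonant ones. We prove the following.
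\begin{itemize}
\item If $h>h_c$, then $f$ is classical if and only if it is bounded on a single supersingular Hecke orbit, which may be chosen freely. Otherwise $f$ grows along every such orbit at the exact rate $h-h_c$.
\item If $h=h_c$, then $f$ is classical if and only if its values at the periodic points are bounded.
\end{itemize}
Each condition holds automatically outside its own range of slopes. Thus, for every $h$, \emph{$f$ is classical if and only if it is bounded on these two sets}, and the theorem of Coleman and Kassaei is the case $h<h_c$. The full statement, Theorem \ref{thm:main}, treats $A(\U)f=F$ for an arbitrary nonzero polynomial $A$. We also show that $h_c$ cannot be increased for any system with at least two supersingular points. Like \cite{Ka2}, we consider only line bundles on curves.

Near $\cZ$ the eigenvalue equation reads $f-b\tau f=D$, where $\tau$ is the Frobenius operator and $D$ is analytic on a neighbourhood of $\cZ$. For $|b|<1$ Kassaei solves it on $\cZ$ by a geometric series. For $|b|\geq1$ it has in general no solution on $\cZ$, and the task is to produce one from bounds at countably many points. When $|b|>1$ we let the supersingular orbit accumulate at the Gauss points of $\cZ$ and apply a theorem of Ax \cite{Ax}. When $|b|=1$ we use Katz's description of unit root Frobenius modules \cite{Kz} and Chebotarev's theorem; the result is an analogue of Liv\v{s}ic's theorem on periodic orbits \cite{Li}. In both cases the solution is overconvergent, and it agrees with $f$ because the homogeneous equation has no nonzero solution on the supersingular annuli.

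The set-up is recalled in \S2. In \S3 we prove the results on analytic continuation that we need. The main theorem and its sharpness occupy \S4, and modular and Shimura curves are treated in \S5.

\section{Overconvergence}

\subsection{Set-up}
Fix a finite extension $L_0$ of $\QQ_p$, with ring of integers $\cO_0$, uniformizer $\varpi$ and residue field $\kappa\cong\mathbb{F}_q$. We put $\val(\varpi)=1$ and $|x|=q^{-\val(x)}$. Coefficients lie in a finite extension $L$ of $L_0$, which we enlarge when convenient. Points are $\bar L_0$-points, unless they are said to be Berkovich or Gauss points.

We work under the assumptions {\bf A1}--{\bf A7} and {\bf H1}--{\bf H3} of \cite[\S2]{Ka2}. We take the curves to be proper, and we leave out the degenerate cases where $\vartheta$ is zero or $\phi_1$ is constant. The data are as follows.

\begin{enumerate}
\item $X$ and $Y$ are proper flat curves over $\cO_0$ with geometrically connected fibres, $X$ is smooth, $Y$ is regular, and $\pi\colon Y\to X$ is finite flat of degree $e+1$, with $e>1$. The special fibre of $Y$ is reduced and has two components $Y^{(\infty)}$ and $Y^{(0)}$. They cross transversally at $s\geq1$ geometric points, called supersingular, each of which is alone in its fibre over $X$. The map $\pi$ identifies $Y^{(\infty)}$ with $X\otimes\kappa$, and an automorphism $w$ of $Y$ exchanges the two components.

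\item Let $\cX,\cY$ be the rigid generic fibres. At a supersingular point $Y$ has formal equation $xy=\varpi$, where $Y^{(\infty)}$ is given by $y=0$. The function $\nu\colon\cY\to[0,1]$ of \cite{GK} is $\val(x)$ on the corresponding annulus. It is $0$ above the rest of $Y^{(\infty)}$ and $1$ above the rest of $Y^{(0)}$, and $\nu\circ w=1-\nu$. Write $\cY I=\nu^{-1}(I)$. Points with $\nu<e/(e+1)$ are called canonical. For $r<e/(e+1)$, the map $\pi$ identifies $\cY[0,r]$ with the affinoid $\cX[0,r]$ obtained by removing an open disc of radius $q^{-r}$ from each supersingular residue disc of $\cX$.

\item There are finite flat maps $\pi_1,\pi_1'\colon\cY'\to\cY$ with $\pi\pi_1=\pi\pi_1'$. They identify the locus where $\pi_1'$ is canonical with $\cY(\frac{e}{e+1},1]\times_\cX\cY[0,\frac{e}{e+1})$. Put $\pi_2=w\pi_1'$.

\item $\cC$ is either $\cY$ or the generic fibre of the curve $X(m)$ of higher level. It is smooth, proper and connected, with a finite flat map $\phi\colon\cC\to\cY$ (called $\phi_1$ in \cite{Ka2}). There are finite flat maps $\lambda_1,\lambda_2\colon\cC'\to\cC$ and a map $\eta\colon\cC'\to\cY'$ with $\phi\lambda_j=\pi_j\eta$, the square being cartesian for $j=1$. We write $\nu$ for $\nu\circ\phi$, and put
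\[
\cV I=\phi^{-1}(\cY I),\qquad \cZ=\cV[1,1].
\]

\item $\cF$ is a line bundle on $X$; its pullbacks have the same name, and carry the norms defined by the integral structure. We are given a nonzero map $\vartheta\colon w^*\cF\to\cF$ on the generic fibre of $Y$. Pulling back by $\pi_1'\eta$ gives $\vartheta\colon\lambda_2^*\cF\to\lambda_1^*\cF$. For a fixed $c\in L_0^\times$, put $\U=c\,\lambda_{1*}\vartheta\lambda_2^*$.
\end{enumerate}

All intervals have rational endpoints. If $I\neq[0,1]$ is closed, then $\cV I$ is affinoid \cite[Lemma 2.5]{Ka2}. Every connected component of $\cV I$ maps onto a connected component of $\cY I$. We use this without comment when we apply the identity theorem.

We also use the following property.
\begin{itemize}
\item[{\bf F}] The map $Y^{(0)}\to X\otimes\kappa$, of degree $e$, is purely inseparable.
\end{itemize}

\begin{rem}
Property {\bf F} follows from the axioms of \cite{Ka2}. Both curves have the same genus $g$, and the map is totally ramified at $s$ points. If $e_s$ is its separable degree, Riemann--Hurwitz gives $(e_s-1)(2g-2+s)\leq0$, so it is enough to see that $g>0$. By (3), the image of $\cY'$ in $\cY\times_\cX\cY$ contains every irreducible component other than the diagonal. Axiom {\bf A5} says that this image misses the diagonal. Hence $\cY\to\cX$ is \'etale, and $g>0$.

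On modular curves {\bf A5} fails at some cusps, but (1)--(5) and {\bf F} hold. We make no other use of {\bf A5}.
\end{rem}

The correspondence moves points as follows \cite[Lemma 2.7, Corollary 2.8, Lemma 4.3]{Ka2}. By (3) and (4), $\lambda_1$ has a distinguished section $t$ over $\cV(\frac{e}{e+1},1]$. For $P\in\cC'$ with $\nu(\lambda_1P)=x$, we have
\begin{equation}\label{eq:dyn}
\nu(\lambda_2P)=
\begin{cases}
x/e & \text{if } x\leq e/(e+1),\\
1-e(1-x) & \text{if $P$ is in the image of $t$},\\
1-x & \text{otherwise.}
\end{cases}
\end{equation}
In particular the image of $t$ is $\lambda_2^{-1}\cV(\frac1{e+1},1]$. So $\tau=\lambda_2t$ is a finite flat surjection
\[
\tau\colon\cV[1-r/e,1]\longrightarrow\cV[1-r,1]\qquad(0\leq r<e/(e+1)),
\]
which multiplies $1-\nu$ by $e$. It lies over the corresponding map $\tau_\cY$ for $\cY$. On $\cY[1,1]$ the reduction of $\tau_\cY$ is the composite $Y^{(0)}\to X\otimes\kappa\cong Y^{(\infty)}\cong Y^{(0)}$, which is purely inseparable of degree $e$.

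An \emph{overconvergent} section of $\cF$ is a section over $\cY[0,r]$ for some $r>0$ when $\cC=\cY$, and over the analogous affinoid of \cite[\S2.4]{Ka2} in higher level. It is \emph{classical} if it extends to $\cC$. Overconvergence enters our arguments only through the next result, proved by Buzzard's method.

\begin{prop}[{\cite[Propositions 3.2 and 3.6]{Ka2}}]\label{prop:buzzard}
Let $f$ be overconvergent, and let $A\in L[x]$ satisfy $A(0)\neq0$. If $A(\U)f=F$ is classical, then $f$ extends to a solution of $A(\U)f=F$ on $\cV[0,1)$.
\end{prop}

\subsection{The critical slope}
The bundles $w^*\cF$ and $\cF$ have the same degree on the generic fibre of $Y$, so $\vartheta$ is an isomorphism there. Its divisor on $Y$ is therefore of the form $aY^{(\infty)}+a_0Y^{(0)}$.

\begin{defn}
We put $k=a-a_0$ and $c'=c\varpi^a$. The \emph{critical slope} is
\[
h_c=\val(c')=a+\val(c).
\]
\end{defn}

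If $\cF$ has weight $n\geq0$ in the sense of \cite[Definition 4.1]{Ka2}, then $a\geq n$. Thus $h_c$ is at least the bound $n+\val(c)$ of that paper.

At a supersingular point $\vartheta$ is a unit times $y^ax^{a_0}$. Hence $\val\vartheta(Q)=a_0+k\nu(wQ)$ for all $Q\in\cY$, and so
\begin{equation}\label{eq:theta}
\val\vartheta(P)=a_0+k\,\nu(\lambda_2P)\qquad(P\in\cC').
\end{equation}
We identify $\tau^*\cF$ with $\cF$ by $\varpi^{-a}t^*\vartheta$, and write $f\mapsto\tau f$ for the resulting operator on sections. By \eqref{eq:theta},
\begin{equation}\label{eq:norm}
|(\tau f)(Q)|=q^{k(1-\nu(\tau Q))}\,|f(\tau Q)|.
\end{equation}
Consequently the identification of $(\tau^n)^*\cF$ with $\cF$ is an isometry over $\cZ$. Elsewhere it changes norms by a factor of at most $C_0=q^{2|k|}$, whatever $n$ is.

For small $r\geq0$ put $H_r=H^0(\cV[1-r,1],\cF)$, with the supremum norm, and let
\[
\cH=\varinjlim_{r>0}H_r,\qquad \cR=\varinjlim_{r>0}H^0(\cV[1-r,1),\cF).
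\]
Restriction embeds $\cH$ both in $H_0$ and in $\cR$, and $\tau$ acts on all three spaces. A section on $\cV[0,1)$ extends to $\cC$ if and only if its image in $\cR$ lies in $\cH$. Separating the branch $t$ from the other branches in \eqref{eq:dyn}, we get, for a section $f$ on $\cV[0,1)$,
\begin{equation}\label{eq:split}
\U f=c'\tau f+\U^\flat f\quad\text{in }\cR.
\end{equation}
Here $\U^\flat$ maps $H^0(\cV[0,r],\cF)$ to $H_r$, so $\U^\flat f\in\cH$; cf.\ \cite[Proposition 4.10]{Ka2}.

\subsection{Two sets of points}
The value $(\U f)(Q)$ is $c$ times the sum of $\vartheta(f(\lambda_2P))$ over $P\in\lambda_1^{-1}(Q)$, with multiplicities. This formula defines $\U$ on set-theoretic sections of $\cF$ over any set of points stable under $\lambda_2\lambda_1^{-1}$. By \eqref{eq:theta}, it preserves boundedness.

\begin{defn}\label{def:orbit}
A \emph{supersingular orbit} $\Omega\subset\cV(0,1)$ is the preimage under $\phi$ of one class in $\cY(0,1)$ for the equivalence relation generated by $\pi_1P\sim\pi_2P$.
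\end{defn}

By \eqref{eq:dyn}, every such class contains a point $Q_0$ with $\frac1{e+1}<\nu(Q_0)<1$. Then $\Omega$ contains the nonempty finite sets
\begin{equation}\label{eq:tree}
\Omega_n=\tau^{-n}(\phi^{-1}Q_0)=\phi^{-1}(\tau_\cY^{-n}Q_0)\qquad(n\geq0).
\end{equation}

\begin{defn}\label{def:periodic}
Let $P\in\cZ$ be periodic for $\tau$, of exact period $n$. The operator $\tau^n$ acts on the fibre $\cF_P$ by a unit $u_P$. We call $P$ \emph{$\alpha$-resonant} if $\alpha^n=c'^{\,n}u_P$. For a nonzero polynomial $A$, we let $\Pi_A$ be the set of periodic points which are not $\alpha$-resonant for any root $\alpha$ of $A$.
\end{defn}

Suppose that $A(\U)f=F$ on $\cV[0,1)$, with $F$ classical. \emph{There is exactly one way of giving $f$ values on $\Pi_A$ such that $A(\U)f=F$ holds there too.} Indeed, \eqref{eq:split} holds pointwise on $\cZ$, so the equation on $\Pi_A$ has the form
\begin{equation}\label{eq:forced}
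A(c'\tau)f=D',
\end{equation}
where $D'\in H_0$ is determined by $F$ and by the restriction of $f$ to $\cV[0,0]$. On sections over the cycle of $P$ the operator $c'\tau$ has characteristic polynomial $x^n-c'^{\,n}u_P$, which is prime to $A$. We call the solution of \eqref{eq:forced} \emph{the values of $f$ on $\Pi_A$}. If $f$ is classical, these are its actual values.

For example, if $\U f=\alpha f$ with $\alpha\neq0$, and $b=c'/\alpha$, then
\begin{equation}\label{eq:value}
f(P)=\frac{1}{\alpha\,(1-b^nu_P)}\sum_{i=0}^{n-1}b^i(\tau^i\U^\flat f)(P).
\end{equation}

\section{Analytic Continuation}

\subsection{The reduction of $\cZ$}
For $\cC=\cY$ the affinoid $\cZ$ plainly has good reduction. The axioms do not mention its reduction in higher level, but the existence of $\tau$ forces it to be good. The proof borrows Coleman's norm operator \cite{Co1}.

\begin{prop}\label{prop:good}
After enlarging $L$, the following holds. Let $\cO$ be the ring of integers of $L$, $\varpi_L$ a uniformizer, and $q_L$ the order of the residue field. Let $B$ be the ring of power-bounded functions on $\cZ_L$. Then $\bar B=B/\varpi_L$ is smooth, and for some $d\geq1$ the map $\sigma=\tau^d$ acts on $\bar B$ by $x\mapsto x^{q_L}$.
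\end{prop}

\begin{proof}
By the reduced fibre theorem \cite{BLR} we may assume that $\bar B$ is geometrically reduced, so that $B$ commutes with further extensions of $L$. We may also assume that the irreducible components of the curve $\Spec\bar B$ are geometrically irreducible. They are permuted by $\tau$, and we choose $d$ so that $\tau^d$ preserves each of them.

The function field $K'$ of a component is finite over the function field $K$ of $Y^{(0)}$. Degrees and separable degrees are multiplicative, so $K'/\tau^dK'$, like $K/\tau^dK$, is purely inseparable of degree $e^d$. Replace $d$ by a multiple such that $e^d$ is a power of $q_L$. Then $\tau^d$ is the $e^d$-th power map of $K'$ composed with an automorphism. The automorphism has finite order, as the constant field is finite, and it disappears on passing to another multiple of $d$. Finally, an unramified extension of $L$ makes $q_L=e^d$.

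It remains to prove smoothness at a closed point. Making an unramified extension, and replacing $\sigma$ by the corresponding power, we may assume that the point and the branches through it are rational. Let $R$ be the completed local ring of $B$ there. Since $B$ is excellent and normal, $R$ is a normal domain of dimension two, and $R/\varpi_L$ is reduced. The endomorphism $\sigma$ of $R$ is finite and injective. Let $N\colon R\to R$ be the norm from $R$ to $\sigma R$, followed by $\sigma^{-1}$.

Let $\fp$ be a minimal prime over $\varpi_L$. Then $R_\fp$ is a discrete valuation ring with uniformizer $\varpi_L$. It is free of rank $q_L$ over $\sigma R_\fp$, and the residue extension is purely inseparable of that degree. Hence
\begin{equation}\label{eq:N}
Nx\equiv x \bmod\fp,\qquad v_\fp(Nx)=q_Lv_\fp(x),\qquad N(1+\varpi_L^iR_\fp)\subset1+\varpi_L^{i+1}R_\fp
\end{equation}
for $i\geq1$. The first relation, for all $\fp$, gives $Nx\equiv x\bmod\varpi_L$. If $x\in\fp$, then $N^nx$ lies in the symbolic power $\fp^{(q_L^n)}$. These ideals decrease and have zero intersection, so by Chevalley's lemma $N^nx\to0$ in the complete local ring $R$. Thus $x\in\varpi_LR$. This shows that $\fp=\varpi_LR$.

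Now let $x\in R\smallsetminus\fp$. By \eqref{eq:N}, $N^nx$ converges $\varpi_L$-adically to an element $x_\infty\equiv x\bmod\varpi_L$ with $Nx_\infty=x_\infty$. Consider the zeros of $x_\infty$ among the local $\cO$-homomorphisms $R\to\cO_{\bar L}$. They form a finite set, which $\sigma$ maps onto the set of zeros of $Nx_\infty=x_\infty$. So they are periodic. On the other hand, if two such homomorphisms are at distance $\delta=\sup_{y\in R}|P(y)-P'(y)|$, then $\delta<1$, and their images under $\sigma$ are at distance at most $\delta\max(\delta,|\varpi_L|)$. Hence there is at most one periodic point $P$, and it is rational.

It follows that the divisor of $x_\infty$ is $n[P]$, where $n$ is the length of $R/(x_\infty,\varpi_L)$. This is the order of vanishing $\ord(\bar x)$ on the normalization of $R/\varpi_L$. Choose $x,x'$ with $\ord(\bar x)=\ord(\bar x')+1$. Then $z=x_\infty/x'_\infty$ has divisor $[P]$. So $z\in R$ and $R/z=\cO$, whence $R=\cO[\![z]\!]$.
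\end{proof}

From now on $L$ is as in the proposition. The unit ball $M$ of $H_0$ is an invertible $B$-module, and $\tau$ induces $\tau^*M\cong M$. Let $\Xi$ be the finite set of Gauss points of the components of $\cZ$. It is the preimage of the Gauss point of $\cY[1,1]$. We have $\tau^{-1}\Xi=\Xi$, and $\tau$ permutes $\Xi$. Write $K(\xi)$ for the completed residue field of a Berkovich point $\xi$, and give
\[
H_\Xi=\bigoplus_{\xi\in\Xi}\cF\otimes K(\xi)
\]
the maximum norm. Then $H_0$ embeds isometrically in $H_\Xi$, on which $\tau$ acts isometrically.

\subsection{Continuation from $\cZ$}
We need three standard facts.

First, for a coherent sheaf on $\cV[1-r,1]$, the sections over $\cV[1-r,1]$ are dense in the sections over $\cZ$. Pushing forward by $\phi$ and applying $\pi w$ reduces this to the density of $\cO(\cX[0,r])$ in $\cO(\cX[0,0])$. The latter holds because the ring of functions on the affine complement in $X$ of lifts of the supersingular points is already dense.

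Second, restriction from $H_r$ to $H_{r/e}$ is completely continuous for $r>0$, as in \cite[Proposition 2.20]{Ka2}.

Third, a Banach space with a completely continuous operator $T$ is a $T$-stable sum $E\oplus H'$, where $E$ has finite dimension, the eigenvalues on $E$ have absolute value at least $1$, and $T^n\to0$ on $H'$ \cite{Se}.

\begin{lemma}\label{lem:psi}
For some $r>0$ there is a morphism of coherent sheaves $\psi\colon\tau_*\cF\to\cF$ on $\cV[1-r,1]$ such that $\psi\tau=1$, and $\psi$ has norm at most $1$ on $H_0$ and on $H_\Xi$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:good}, the map $B\to\tau_*B$ is finite and faithfully flat. It therefore has a $B$-linear retraction $\psi_0$. By density there is a morphism $\psi_1\colon\tau_*\cO_\cC\to\cO_\cC$ on some $\cV[1-r,1]$ which is integral on $\cZ$ and congruent to $\psi_0$ modulo $\varpi_L$. After shrinking $r$, the function $\psi_1(1)$ is a unit. Tensor $\psi_1/\psi_1(1)$ with $\cF$, using $\tau_*\cF\cong\tau_*\cO_\cC\otimes\cF$.
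\end{proof}

Thus $\psi$ acts on $\cR$ and on $\cH$. It maps $H_{r/e}$ to $H_r$, so it is completely continuous on $H_r$. It is a version of Dwork's operator, and the next proposition is in the spirit of the overconvergence of $\psi$-invariants in \cite{CC}.

\begin{prop}\label{prop:oc}
Let $|b|\geq1$, $n\geq1$ and $G\in H_0$. If $(1-(b\tau)^n)G\in\cH$, then $G\in\cH$.
\end{prop}

\begin{proof}
Adjoining roots of unity and factoring, we reduce to $n=1$. Let $D=(1-b\tau)G\in H_r$. Applying $\psi$ gives $G=b^{-1}\psi G-b^{-1}\psi D$, and hence
\[
G=b^{-j}\psi^jG-\sum_{i=1}^jb^{-i}\psi^iD\qquad(j\geq1).
\]
Decompose $H_r=E\oplus H'$ with respect to $\psi$, and let $D'$ be the component of $D$ in $H'$. On the Banach space $H_0/E$ the operator $\psi$ has norm at most $1$, and its powers tend to zero pointwise on the dense image of $H_r$. So they tend to zero pointwise everywhere. Letting $j\to\infty$, we find $G\equiv-\sum_{i\geq1}b^{-i}\psi^iD'$ modulo $E$. The series converges in $H_r$, and $E\subset H_r$.
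\end{proof}

\subsection{Continuation across the supersingular locus}

\begin{prop}\label{prop:liouville}
If $\val(b)<k$ and $n\geq1$, then $1-(b\tau)^n$ is injective on $\cR$.
\end{prop}

\begin{proof}
Again we may take $n=1$. Suppose that $g=b\tau g$, and put $\beta=b\varpi^{-a}$. For some $r>0$ we have
\begin{equation}\label{eq:full}
\lambda_1^*g=\beta\,\vartheta\lambda_2^*g
\end{equation}
on $\lambda_2^{-1}\cV[1-r,1)$. So on $\cV[1-r,1)$ the section $g$ is fixed by the transposed operator $\U'=(\beta\deg\lambda_2)^{-1}\lambda_{2*}\vartheta^{-1}\lambda_1^*$.

We apply Buzzard's method to $\U'$. Let $\rho(x)=\min(ex,\,1-(1-x)/e)$. This is an increasing bijection of $(0,1)$ with $\rho(x)>x$. By \eqref{eq:dyn}, $\U'$ takes sections on $\cV[\rho(x),1)$ to sections on $\cV[x,1)$. The sections $\U'^jg$ are compatible, and they extend $g$ to $\cV(0,1)$. The difference of the two sides of \eqref{eq:full} is now a section of the vector bundle $\lambda_{2*}\lambda_1^*\cF$ on $\cV(0,1)$. It vanishes on $\cV[1-r,1)$, hence identically. So \eqref{eq:full} holds on \emph{every} branch of the correspondence over $\cV(0,1)$.

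We now look at the other end of the annuli. The number of connected components of $\cV(0,y]$ is at most $s\deg\phi$, and it does not decrease as $y$ decreases. Choose $y<1/(e+1)$ where it is maximal, and call the components $\cE_j$. Then $\cE_j\cap\cV(0,y']$ is connected for all $y'\leq y$. For rational $x\in(0,y]$, let $m_j(x)$ be the minimum of $\val g$ on $\cE_j\cap\cV[x,x]$.

Trivialize $\cF$ on the annulus below $\cE_j$ by an integral generator. Let $c_1,c_2,\dots$ be the coefficients of the characteristic polynomial of $g$ for the finite flat map from $\cE_j$ to that annulus, and let $c_{i,l}$ be the Laurent coefficients of $c_i$. Then
\[
m_j(x)=\min_{i,l}\ \bigl(\val(c_{i,l})+lx\bigr)/i.
\]
So either $g=0$ on $\cE_j$, or $m_j$ is finite and bounded above on $(0,y]$.

By \eqref{eq:dyn}, $\lambda_1^{-1}\cV(0,y]$ is open and closed in $\lambda_2^{-1}\cV(0,y/e]$. A connected component of $\lambda_1^{-1}\cE_j$ is therefore mapped by $\lambda_1$ onto $\cE_j$, and by $\lambda_2$ onto $\cE_{j'}\cap\cV(0,y/e]$ for some $j'$. From \eqref{eq:full} and \eqref{eq:theta} we get
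\[
m_{j'}(x/e)=m_j(x)+(k-\val(b))-kx/e.
\]
If $m_j(x)$ were finite, iteration would produce finite values $m_{j_l}(x/e^l)$ tending to $+\infty$, which is impossible. So $g$ vanishes on $\cV(0,y]$, and hence on $\cV(0,1)$.
\end{proof}

We shall apply this with $b=c'/\alpha$, for an eigenvalue $\alpha$. The eigenvalues for which $\val(b)\geq k$ are exactly those covered by the next lemma.

\begin{lemma}\label{lem:low}
If $\val(\alpha)\leq a_0+\val(c)$, then $\U-\alpha$ is injective on $H^0(\cV[0,1),\cF)$.
\end{lemma}

\begin{proof}
Let $f\neq0$. Then $f$ is nonzero on $\cV[0,0]$. Its norm $\|f\|$ there is attained on the finite set $\Xi_0$ of Berkovich points above the Gauss point of $\cY[0,0]$. For $\xi\in\Xi_0$, let $i(\xi)$ be the inseparable degree of the residue extension of $K(\xi)/K(\phi\xi)$. Among the points with $|f(\xi)|=\|f\|$, choose one with $i(\xi)$ minimal.

Let $\zeta\in\lambda_1^{-1}(\xi)$ and $\xi'=\lambda_2\zeta$. Let $i_1,i_2$ be the residual inseparable degrees of $\lambda_1,\lambda_2$ at $\zeta$. The identity $\pi\phi\lambda_1=\pi w^{-1}\phi\lambda_2$, together with \eqref{eq:dyn} and {\bf F}, shows that $\xi'\in\Xi_0$ and
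\[
i_1\,i(\xi)=e\,i_2\,i(\xi').
\]
If $i_1=1$, then $i(\xi')<i(\xi)$, so $|f(\xi')|<\|f\|$. If $i_1>1$, the trace from $K(\zeta)$ to $K(\xi)$ maps the valuation ring into the maximal ideal. We may scale $f$ so that $\|f\|=1$. In both cases, by \eqref{eq:theta}, the contribution of $\zeta$ to $(\U f)(\xi)$ has norm less than $|c\varpi^{a_0}|$. Hence $|(\U f)(\xi)|<|\alpha f(\xi)|$.
\end{proof}

\section{Classicality}

\subsection{The equation $f-b\tau f=D$}
Throughout this subsection $f\in\cR$, $b\in L^\times$ and $D=f-b\tau f$. We put
\begin{equation}\label{eq:Dn}
D_n=\sum_{i=0}^{n-1}(b\tau)^iD=f-b^n\tau^nf.
\end{equation}
The first proposition is the argument of \cite[\S4.2]{Ka2}, which we include for completeness.

\begin{prop}\label{prop:sub}
\textup{(1)} If $|b|\leq1$ and $D$ is bounded near $\cZ$, then so is $f$.

\textup{(2)} If $|b|<1$ and $D\in\cH$, then $f\in\cH$.
\end{prop}

\begin{proof}
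Fix a small $r$, and let $N_n$ be the norm of $f$ on $\cV[1-re^{-n},1-re^{-n-1}]$. By \eqref{eq:norm} we have $N_{n+1}\leq\max(\sup|D|,\,q^{|k|re^{-n}}N_n)$. This proves (1).

For (2) we use the gluing lemma \cite[Lemma 4.13]{Ka2}. In our situation it says that a section $f$ on $\cV[1-r,1)$ and a section $G$ on $\cZ$ are restrictions of one element of $H_r$, provided there are $D_n\in H_{r/e^n}$ such that the norms of $D_n-f$ on $\cV[1-re^{-n},1)$ and of $D_n-G$ on $\cZ$ tend to zero. Take $G=\sum_{i\geq0}(b\tau)^iD\in H_0$. By (1) and \eqref{eq:Dn}, both norms are $O(|b|^n)$.
\end{proof}

For $|b|>1$ we use the following theorem of Ax \cite{Ax}. Let $K$ be a complete valued extension of $\QQ_p$, and let $x\in\bar K$ be at distance at most $\epsilon$ from each of its conjugates. Then $x$ is at distance at most $C_p\epsilon$ from an element of $K$, where $C_p=|p|^{-p/(p-1)^2}$.

\begin{prop}\label{prop:super}
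Suppose that $|b|>1$, $\val(b)<k$ and $D\in\cH$. Let $\Omega_n$ be as in \eqref{eq:tree}. If $f$ is bounded on $\bigcup_{n\geq n_0}\Omega_n$ for some $n_0$, then $f\in\cH$.
\end{prop}

\begin{proof}
The eigenvalues of $\psi$ on $H_r\subset H_0$ have absolute value at most $1$. So $(\psi/b)^n\to0$ on $H_r$, and $G=-\sum_{i\geq1}b^{-i}\psi^iD$ lies in $\cH$. It satisfies $\psi(G-b\tau G)=\psi D$. Replacing $f$ by $f-G$, we may assume that $\psi D=0$. We will show that $D=0$; then $f=0$ by Proposition \ref{prop:liouville}.

Fix a small $r$, put $\cW=\cV[1-r,1]$ and $\Omega^+=\cW\cap\bigcup_n\Omega_n$, and suppose that $|f|\leq C$ on $\Omega^+$. We claim that the closure of $\Omega^+$ in the Berkovich space of $\cW$ contains $\Xi$. Choose $Q_n\in\tau_\cY^{-n}Q_0$. Since $\nu(Q_n)\to1$, a cluster point of this sequence lies in $\cY[1,1]$. The residue discs of $\cY[1,1]$ are open in $\cY$ and contain no $Q_n$, so the cluster point is the Gauss point. As the finite flat map $\phi$ is open, the claim follows.

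Fix $n\geq1$ and let $\cW_n=\tau^{-n}\cW$. We regard $D_n$ as a section of $(\tau^n)^*\cF$ on $\cW_n$, and form
\[
\Delta=\mathrm{pr}_1^*D_n-\mathrm{pr}_2^*D_n\quad\text{on}\quad\cW_n\times_\cW\cW_n.
\]
For a Berkovich point $R$ of $\cW$, let $\delta(R)$ be the maximum of $|\Delta|$ above $R$. The fibre product is finite and flat over $\cW$. So $\delta=\max_i|c_i|^{1/i}$, where the $c_i\in H^0(\cW,\cF^{\otimes i})$ are the coefficients of the characteristic polynomial of $\Delta$. In particular $\delta$ is continuous.

In \eqref{eq:Dn} the term $b^n\tau^nf$ is a pullback along $\tau^n$, so it contributes nothing to $\Delta$. Since $\tau^{-n}\Omega^+\subset\Omega^+$, we get $\delta\leq C_0C$ on $\Omega^+$. By continuity the same bound holds on $\Xi$.

Above $\xi\in\Xi$ there is a single point $\xi'$ of $\cW_n$, and $\delta(\xi)$ is the largest distance between conjugates of $D_n(\xi')$ over $K(\xi)$. Ax's theorem provides $G_n\in H_\Xi$ with
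\[
\|D_n-\tau^nG_n\|\leq C_pC_0C.
\]
Apply the operator $(1-\tau\psi)\psi^{n-1}$, whose norm on $H_\Xi$ is at most $1$. It kills $\tau^nG_n$. Since $\psi D=0$, it sends $D_n$ to $b^{n-1}D$. Thus $|b|^{n-1}\|D\|\leq C_pC_0C$ for every $n$, and $D=0$.
\end{proof}

\begin{prop}\label{prop:crit}
Suppose that $|b|=1$, $k>0$ and $D\in\cH$. Suppose also that, for some nonzero polynomial $A$, there is a bounded set-theoretic section $\tilde f$ on $\Pi_A$ with $\tilde f-b\tau\tilde f=D$. Then $f\in\cH$.
\end{prop}

\begin{proof}
Take $L$ to contain the roots of $A$, let $\sigma=\tau^d$ be as in Proposition \ref{prop:good}, and put $\Phi=(b\tau)^d$. It suffices to find $G\in H_0$ with
\begin{equation}\label{eq:cobound}
(1-\Phi)G=D_d.
\end{equation}
Indeed, $G$ then lies in $\cH$ by Proposition \ref{prop:oc}, and $f=G$ by Proposition \ref{prop:liouville}. Since $\sigma$ preserves the components of $\cZ$, we solve \eqref{eq:cobound} on each of them separately. We write $B$ and $M$ for the factors belonging to one component.

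\emph{Step 1: a cocycle.} We follow \cite[\S4.1]{Kz}. Let $\Gamma$ be the arithmetic fundamental group of $\Spec\bar B$. Let $\tilde B$ be the $\varpi_L$-adic completion of the ind-\'etale $B$-algebra lifting the universal cover. Then $\sigma$ extends uniquely to a lift of the $q_L$-th power map on $\tilde B$. It commutes with $\Gamma$, and we have $\tilde B^\Gamma=B$ and $\tilde B^{\sigma=1}=\cO$.

Modulo $\varpi_L$, an equation $(1-\Phi)x=y$ defines a finite \'etale cover of degree $q_L$. By successive approximation, $M\otimes_B\tilde B$ has a generator $m$ with $\Phi m=m$, and there is $\tilde G\in(M\otimes_B\tilde B)[1/p]$ with $(1-\Phi)\tilde G=D_d$. For $\gamma\in\Gamma$ we can write
\[
\gamma m=\chi(\gamma)m,\qquad \gamma\tilde G=\tilde G+z(\gamma)m.
\]
Here $\chi\colon\Gamma\to\cO^\times$ is a continuous character, and $z\colon\Gamma\to L$ is continuous with $z(\gamma\gamma')=z(\gamma)+\chi(\gamma)z(\gamma')$.

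\emph{Step 2: $\chi$ has infinite image.} Suppose that $\chi^l=1$. Then $m^{\otimes l}$, extended by zero to the other components, is a nonzero section of $\cF^{\otimes l}$ on $\cZ$ fixed by $(b^l\tau)^d$. Apply Propositions \ref{prop:oc} and \ref{prop:liouville} to $(\cF^{\otimes l},\vartheta^{\otimes l})$, for which $k$ is replaced by $lk>0$. The first shows that this section extends to a neighbourhood $\cV[1-r,1]$, and the second that it is zero. This is a contradiction.

So $\ker\chi$ is closed and nowhere dense. The same holds for the character $\chi_\alpha$ obtained on replacing $b$ by $c'/\alpha$, for each root $\alpha$ of $A$ of valuation $h_c$.

\emph{Step 3: periodic points.} Consider a closed point of $\Spec\bar B$, of degree $n$. The map $\sigma^n$ is a contraction on the set of lifts of this point to the unramified extension of $\cO$ of degree $n$, so it fixes one lift $P$. A geometric point of the universal cover above the reduction of $P$ determines an extension of $P$ to a homomorphism $\tilde P\colon\tilde B\to\cO_{\mathbb{C}_p}$. Let $\gamma\in\Gamma$ be the Frobenius element at that geometric point. Then
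\[
\tilde P\circ\gamma=\tilde P\circ\sigma^n,
\]
because both sides extend $P$ and have the same reduction.

Let $\epsilon$ be the unit by which $\Phi^n$ acts on $\cF_P$. Checking on pure tensors, we find $(\Phi^ny)(\tilde P)=\epsilon\,(\gamma y)(\tilde P)$ for all $y\in(M\otimes_B\tilde B)[1/p]$. Taking $y=m$ gives $\epsilon=\chi(\gamma)^{-1}$. The same computation shows that $\chi_\alpha(\gamma)=1$ if $P$ is $\alpha$-resonant. Roots of valuation other than $h_c$ have no resonant points. So $P\in\Pi_A$ whenever $\gamma$ lies outside all the groups $\ker\chi_\alpha$. For such $\gamma$, taking $y=\tilde G$ gives
\[
(1-\epsilon)\tilde f(P)=D_{dn}(P)=\bigl((1-\Phi^n)\tilde G\bigr)(\tilde P)=(1-\epsilon)\tilde G(\tilde P)-\epsilon\,z(\gamma)\,m(\tilde P).
\]
The values of $\tilde f$ and of $\tilde G$ are bounded, and $|m(\tilde P)|=1$. Hence
\begin{equation}\label{eq:cheb}
|z(\gamma)|\leq C\,|1-\chi(\gamma)|,
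\end{equation}
with $C$ independent of $\gamma$.

\emph{Step 4: conclusion.} By Chebotarev's theorem the Frobenius elements are dense in $\Gamma$. By Step 2 they remain dense after we remove those in the groups $\ker\chi_\alpha$. So \eqref{eq:cheb} holds on all of $\Gamma$, and $z$ vanishes on $\ker\chi$. It therefore factors through the abelian group $\chi(\Gamma)$. The equality $z(\gamma\gamma')=z(\gamma'\gamma)$ reads
\[
(\chi(\gamma')-1)z(\gamma)=(\chi(\gamma)-1)z(\gamma').
\]
As $\chi\neq1$, we get $z=u(\chi-1)$ for some $u\in L$. Then $G=\tilde G-um$ is $\Gamma$-invariant, so it lies in $M[1/p]$. It satisfies \eqref{eq:cobound}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $f$ be an overconvergent section of $\cF$ on $\cC$, and let $A\in L[x]$ be any nonzero polynomial such that $F=A(\U)f$ is classical. Let $\Omega$ be any one supersingular orbit. Then $f$ is classical if and only if the following conditions hold.
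\begin{enumerate}
\item[(a)] $f$ extends to a solution of $A(\U)f=F$ on $\cV[0,1)$.
\item[(b)] This extension is bounded on $\Omega$.
\item[(c)] Its values on $\Pi_A$ are bounded.
\end{enumerate}
Moreover, \textup{(a)} is automatic if $A(0)\neq0$. Given \textup{(a)}, condition \textup{(b)} is automatic if no root of $A$ has valuation greater than $h_c$, and \textup{(c)} is automatic if no root of $A$ has valuation equal to $h_c$.
\end{thm}

In particular $f$ is classical if all the roots of $A$ have valuation less than $h_c$. This case contains \cite[Theorem 4.9]{Ka2} for the systems considered here.

\begin{proof}
We begin with the last assertions. The one about (a) is Proposition \ref{prop:buzzard}. Assume (a). By \eqref{eq:split}, $A(c'\tau)f\in\cH$. If no root has valuation greater than $h_c$, then $A(c'\tau)$ is a constant times a product of operators $1-b\tau$ with $|b|\leq1$. By Proposition \ref{prop:sub}(1), $f$ is then bounded near $\cZ$, and so on all of $\cV[0,1)$. Next, $\tau$ is a bijective isometry of the space of bounded sections on $\Pi_A$, with values taken over $\mathbb{C}_p$. So $c'\tau-\alpha$ is invertible on this space if $\val(\alpha)\neq h_c$. In view of \eqref{eq:forced}, this proves the assertion about (c).

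A classical section is bounded on $\cC$, so the three conditions are necessary. Suppose conversely that they hold, and that $A$ splits over $L$. We prove the following statement by induction on the degree of a divisor $A_1$ of $A$.

\smallskip
\noindent$(*)$ \emph{Let $f_1$ be a section on $\cV[0,1)$, together with values on $\Pi_A$, which is bounded on $\Omega\cup\Pi_A$. If $A_1(\U)f_1$ agrees on $\cV[0,1)\cup\Pi_A$ with a classical section, then so does $f_1$.}
\smallskip

The operator $\U$ preserves the class of such $f_1$, since they are also bounded on the affinoid $\cV[0,0]$. So it is enough to treat $A_1=x-\alpha$. Write $(\U-\alpha)f_1=F_1$. We only need to show that the analytic section $f_1$ extends to $\cC$; agreement on $\Pi_A$ then follows from the uniqueness of the values there.

If $\alpha=0$, then $\tau f_1\in\cH$ by \eqref{eq:split}, so $f_1=\psi\tau f_1\in\cH$. If $\alpha\neq0$, put $b=c'/\alpha$. By \eqref{eq:split},
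\[
f_1-b\tau f_1=D,\qquad D=\alpha^{-1}(\U^\flat f_1-F_1)\in\cH,
\]
both in $\cR$ and on $\Pi_A$. At least one of four cases occurs.
\begin{itemize}
\item If $\val(b)>0$, apply Proposition \ref{prop:sub}(2).
\item If $\val(b)\geq k$, then $\U-\alpha$ is injective on $H^0(\cV[0,1),\cF)$ by Lemma \ref{lem:low}. It is thus bijective on the finite-dimensional subspace $H^0(\cC,\cF)$, and $f_1$ lies in that subspace.
\item If $\val(b)<0$ and $\val(b)<k$, apply Proposition \ref{prop:super}.
\item If $\val(b)=0<k$, apply Proposition \ref{prop:crit}.
\end{itemize}
This proves $(*)$, and the theorem is the case $A_1=A$.
\end{proof}

Above the critical slope there is no intermediate rate of growth.

\begin{cor}\label{cor:growth}
Let $f$ be a non-classical overconvergent eigensection of finite slope $h>h_c$. Let $Q_0$ be any point of $\cY(\frac1{e+1},1)$, and let $\mu_n$ be the minimum of $\val f$ on the set $\Omega_n$ of \eqref{eq:tree}. Then $\mu_n+n(h-h_c)$ has a finite limit.
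\end{cor}

\begin{proof}
We have $f=D+b\tau f$, with $D\in\cH$ and $\val(b)=h_c-h$. Lemma \ref{lem:low} gives $\val(b)<k$. So $\mu_n$ is not bounded below, by Proposition \ref{prop:super}. By \eqref{eq:norm}, the minimum of $\val(b\tau f)$ on $\Omega_{n+1}$ is
\[
\mu_n-(h-h_c)-k\,(1-\nu(Q_0))\,e^{-n},
\]
which is less than $\mu_n$ for all large $n$. Choose a large $n$ with $\mu_n<\inf\val D$. From that index on, $\mu_{n+1}$ equals the displayed number.
\end{proof}

\subsection{Sharpness}
Condition (c) cannot be dropped, and $h_c$ cannot be replaced by a larger number. This is so for each system separately.

\begin{prop}\label{prop:sharp}
Let $\cC=\cY$, and suppose that $s\geq2$ and $\deg\cF>0$. For every large multiple $n$ of $q_L-1$, the pair $(\cF^{\otimes n},\vartheta^{\otimes n})$ has a non-classical overconvergent generalized eigensection whose slope is exactly its critical slope $na+\val(c)$.
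\end{prop}

\begin{proof}
If $m$ is a local generator of $M/\varpi_L$ and $\sigma m=um$, then $u^{-1}m^{\otimes(q_L-1)}$ is independent of $m$ and is fixed by $\sigma$. Replacing $\cF$ by $\cF^{\otimes n}$, we may therefore assume that $M/\varpi_L$ has a generator $\bar m$ fixed by $\sigma$, and that $H^1(\cY,\cF)=0$.

Let $H_r^*$ and $\cH^*$ be the spaces $H_r$ and $\cH$ formed with $\cF^{-1}\otimes\Omega^1$. By the duality theorem of \cite[\S7]{Cr}, the sum of the residues on the supersingular annuli identifies $\cR/\cH$ with the continuous dual of $\cH^*$. The operator $\tau$ is the transpose of the trace map $\Psi$ of the morphism $\tau$ on differentials. This map sends $H^*_{r/e}$ to $H^*_r$, so it is completely continuous on $H_r^*$. It also preserves the lattice $M^{-1}\otimes\Omega^1_{B/\cO}$ of $H_0^*$.

Suppose that $\Psi$ has no unit eigenvalue. Then its powers tend to zero on $H^*_r$, and by density they tend to zero pointwise on $H^*_0$. But $s\geq2$, so there is a differential $\omega$ on $\Spec\bar B$ with a nonzero residue at a supersingular point. The trace along Frobenius permutes the residues at these points. So no power of $\Psi^d$ kills $\bar m^{-1}\otimes\omega$, a contradiction.

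After extending $L$, we thus obtain a nonzero continuous functional $\ell$ on $H_r^*$ with $\ell\Psi=v\ell$ and $|v|=1$. It extends to $H^*_{r/e^j}$ as $v^{-j}\ell\Psi^j$, and so defines an eigenvector of $\tau$ in $\cR/\cH$. By Mayer--Vietoris and the vanishing of $H^1(\cY,\cF)$, this eigenvector is the class of a section $f$ on $\cY[0,1)$. Then $f$ is not classical, while $(\U-c'v)f$ is classical by \eqref{eq:split}. The space $Lf+H^0(\cY,\cF)$ is $\U$-stable and of finite dimension. The component of $f$ in its generalized $c'v$-eigenspace is the required section.
\end{proof}

Condition (b) cannot be dropped either. On modular curves, in a fixed weight, there are overconvergent eigenforms of arbitrarily large finite slope \cite[Appendix I]{Co3}, whereas the classical forms make up a space of finite dimension.

\section{Applications}

\subsection{Modular and Shimura curves}
Consider the modular curves of tame level $\Gamma_1(N)$, with $N\geq5$ prime to $p$, or the unitary and quaternionic Shimura curves treated in \cite[\S5]{Ka2}. Let $\cP$ be the prime in question, and let the level at $\cP$ be $\Gamma_0(\cP)$ or $\Gamma_1(\cP^m)$. Take $\cF=\underline\omega^{\otimes k}$, with $k\in\mathbb{Z}$. Pullback of differentials along the universal isogeny is a unit where its kernel is \'etale, and $\varpi$ times a unit on the other ordinary component. So $a_0=0$ and $a=k$, and
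\[
h_c=k+\val(c).
\]
With the normalizations of \cite{Ka2}, this is $k-1$ for the curves over $\QQ$, and $k-[F_\cP:\QQ_p]$ for the unitary curves.

The Shimura curves need not be geometrically connected. We used connectedness to obtain \eqref{eq:theta}, property {\bf F} and the surjectivity of the various finite flat maps, all of which are clear here from the moduli problem. We also used it to see that one orbit accumulates at all the Gauss points of $\cZ$. To keep this property, we let $\Omega$ be a finite union of supersingular orbits which meets every geometric component.

The points of an orbit are isogenous to one another. We may therefore choose $\Omega$ to consist of CM points, for a quadratic extension in which $\cP$ does not split. A periodic point of $\tau$ which is not a cusp is also a CM point. Indeed, it carries a self-isogeny which acts on the connected and \'etale parts of its $\cP$-divisible module by scalars of different valuations. As there are only finitely many cusps, Theorem \ref{thm:main} gives the following.

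\begin{thm}[Classicality and CM values]\label{thm:cm}
On any of these curves, let $f$ be an overconvergent generalized $\U_\cP$-eigenform of weight $k\in\mathbb{Z}$, with eigenvalue $\alpha\neq0$. Then $f$ is classical if and only if it is bounded on the set of CM points of $\cV[0,1)\cup\Pi_{x-\alpha}$. More precisely:
\begin{enumerate}
\item if $\val(\alpha)<h_c$, then $f$ is classical;
\item if $\val(\alpha)=h_c$, then $f$ is classical if and only if its values at the ordinary CM points of $\Pi_{x-\alpha}$ are bounded;
\item if $\val(\alpha)>h_c$, then $f$ is classical if and only if it is bounded on $\Omega$.
\end{enumerate}
\end{thm}

Part (1) is the theorem of \cite{Co2,Ka1,Ka2}. In parts (2) and (3), $f$ is not assumed to be an eigenform for any Hecke operator away from $\cP$.

\subsection{The critical slope on modular curves}
We make part (2) explicit at level $\Gamma_1(N)\cap\Gamma_0(p)$. Here $\tau$ is division by the canonical subgroup, and it lifts Frobenius. Its non-cuspidal cycles correspond to the ordinary closed points $x$ of $Y_1(N)\otimes\mathbb{F}_p$. Let $n_x$ be the degree of $x$, let $u_x$ be the unit root of Frobenius at $x$, and let $P_x$ be a point of the cycle. The elliptic curve underlying $P_x$ is a canonical lift. Its Frobenius endomorphism acts on invariant differentials by $p^{n_x}/u_x$, so $u_{P_x}=u_x^{-k}$. Formula \eqref{eq:value} turns Theorem \ref{thm:cm} into a family of congruences.

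\begin{cor}
Let $f$ be overconvergent of weight $k$, with $\U_pf=\alpha f$ and $\val(\alpha)=k-1$. Put $b=p^{k-1}/\alpha$. Then $f$ is classical if and only if there is a constant $C$ such that
\[
\Bigl|\sum_{i=0}^{n_x-1}b^i(\tau^i\U^\flat f)(P_x)\Bigr|\ \leq\ C\,\bigl|1-b^{n_x}u_x^{-k}\bigr|
\]
for all ordinary closed points $x$.
\end{cor}

Each sum involves only finitely many values of $f$, all at ordinary CM points. For $k=1$ the corollary characterizes the classical forms among the ordinary overconvergent eigenforms of weight one.

\end{document}
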